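\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CO}{C_0^\infty(\Omega)}
\newcommand{\pf}{\noindent\emph{Proof}\ \ }
\newcommand{\pfof}[1]{\medskip\noindent\emph{#1}\ \ }
\newcommand{\eop}{\ $\blacksquare$\medskip}

\title{Best Constants in the Rellich-Sobolev Inequalities\\ and Their Higher Order Analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best constants in the two Rellich-Sobolev inequalities of Tertikas and Zographopoulos, for every $N\ge5$ and every bounded domain containing the origin. The constants remain the same when finitely many sharp logarithmic terms are subtracted from the energy. We then obtain the best constant for all polyharmonic operators and for $(-\Delta)^s$ with real $1\le s<N/2$. The latter comes from a single weighted inequality which is sharp both at the origin and at the boundary, and which is false for $s<1$. The main tool is a splitting of each spherical harmonic component between the Sobolev inequality and the one dimensional inequality of Bliss.
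\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain containing the origin, let $R=\sup_{x\in\Omega}|x|$ and $D\ge R$. Put $X_1(r)=(1-\log r)^{-1}$ and $X_{i+1}=X_1\circ X_i$. These functions are always evaluated at $|x|/D$. For $N\ge3$, Hardy's inequality admits a remainder with the critical Sobolev exponent:
\begin{equation}\label{ft}
\int_\Omega|\nabla u|^2dx-\Bigl(\frac{N-2}{2}\Bigr)^2\int_\Omega\frac{u^2}{|x|^2}dx\ge c\Bigl(\int_\Omega|u|^{\frac{2N}{N-2}}X_1^{\frac{2(N-1)}{N-2}}dx\Bigr)^{\frac{N-2}{N}},\quad u\in\CO.
\end{equation}
This is due to Filippas and Tertikas \cite{FT}. Adimurthi, Filippas and Tertikas \cite{AFT} showed that the best $c$ is $(N-2)^{-2(N-1)/N}S_{N,1}$, where $S_{N,1}$ is the Sobolev constant, and they also treated iterated logarithms.

For $N\ge5$, Tertikas and Zographopoulos \cite[Theorem 1.1]{TZ} proved two second order analogues, with unspecified constants $c>0$:
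\begin{align}
\int_\Omega(\Delta u)^2dx-\Bigl(\frac{N(N-4)}{4}\Bigr)^2\int_\Omega\frac{u^2}{|x|^4}dx&\ge c\Bigl(\int_\Omega|u|^{\frac{2N}{N-4}}X_1^{\frac{2(N-2)}{N-4}}dx\Bigr)^{\frac{N-4}{N}},\label{tz1}\\
\int_\Omega(\Delta u)^2dx-\frac{N^2}{4}\int_\Omega\frac{|\nabla u|^2}{|x|^2}dx&\ge c\Bigl(\int_\Omega|\nabla u|^{\frac{2N}{N-2}}X_1^{\frac{2(N-1)}{N-2}}dx\Bigr)^{\frac{N-2}{N}}.\label{tz2}
\end{align}
The closest later work is that of Barbatis and Tertikas \cite{BT}. They proved that (\ref{tz1}) holds with $c$ equal to the second order Sobolev constant, provided that the positive term
\begin{equation}\label{bt}
\Bigl(\frac{N(N-4)}{4}\Bigr)^2\int_\Omega\frac{u^2}{|x|^4}X_1^{\frac{2(N-2)}{N-1}}dx
\end{equation}
is added to its left hand side. They also found counterparts of (\ref{tz2}) for $N=3,4$, where $N^2/4$ must be replaced by a smaller number \cite{B2,GM}. For fractional orders $0<s<1$, remainders as in (\ref{ft}) were studied by Tzirakis \cite{Tz}. To our knowledge, the best constants in (\ref{tz1}) and (\ref{tz2}) themselves have not been determined in any dimension.

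The purpose of this paper is to find them, and to do the same at higher orders. We set
\[
Y_i=X_1X_2\cdots X_i,\qquad V_\ell=\sum_{i=1}^{\ell}Y_i^2,\qquad Y_0=1,\quad V_0=0.
\]
The case $\ell=0$ of our first result gives the best constants in (\ref{tz1}) and (\ref{tz2}). For $\ell\ge1$ it adds a sharp Sobolev term to the partial sums of the logarithmic series of \cite{TZ}.

\begin{theorem}\label{t1}
{\bf (Sharp Rellich-Sobolev inequalities)} Let $N\ge5$ and $\ell\ge0$. For all $u\in H_0^2(\Omega)$ we have
\begin{align}
{\rm(i)}\quad&\int_\Omega(\Delta u)^2dx-\Bigl(\frac{N(N-4)}{4}\Bigr)^2\int_\Omega\frac{u^2}{|x|^4}dx-\Bigl(1+\frac{N(N-4)}{8}\Bigr)\int_\Omega V_\ell\frac{u^2}{|x|^4}dx\nonumber\\
&\hspace{4cm}\ge K_{N,2}\Bigl(\int_\Omega|u|^{\frac{2N}{N-4}}Y_{\ell+1}^{\frac{2(N-2)}{N-4}}dx\Bigr)^{\frac{N-4}{N}},\label{main1}\\
{\rm(ii)}\quad&\int_\Omega(\Delta u)^2dx-\frac{N^2}{4}\int_\Omega\frac{|\nabla u|^2}{|x|^2}dx-\frac14\int_\Omega V_\ell\frac{|\nabla u|^2}{|x|^2}dx\nonumber\\
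&\hspace{4cm}\ge K_{N,1}\Bigl(\int_\Omega|\nabla u|^{\frac{2N}{N-2}}Y_{\ell+1}^{\frac{2(N-1)}{N-2}}dx\Bigr)^{\frac{N-2}{N}},\label{main2}
\end{align}
where
\[
K_{N,2}=\frac{\pi^2N(N^2-4N+8)}{2(N-4)}\Bigl(\frac{(N-4)\,\Gamma(N/4)^2}{2\,\Gamma(N/2)^2}\Bigr)^{\frac4N},\qquad
K_{N,1}=(N-2)^{-\frac{2(N-1)}{N}}S_{N,1}.
\]
Both constants are the best possible, for every $\Omega$, $D$ and $\ell$.
\end{theorem}

To pass to other orders, let $N\ge2$ and $0<s<N/2$, and put
\[
a=\frac N2-s,\qquad q=\frac{2N}{N-2s},\qquad \alpha=1+\frac2q,\qquad d=\frac Ns.
\]
We use the constants
\begin{gather*}
H_{N,s}=4^s\frac{\Gamma(\frac a2+s)^2}{\Gamma(\frac a2)^2},\qquad
A_{N,s}=H_{N,s}\sum_{j=0}^\infty\Bigl(\frac1{(a+2j)^2}-\frac1{(a+2s+2j)^2}\Bigr),\\
S_{N,s}=\frac{\Gamma(a+2s)}{\Gamma(a)}|\Sp^N|^{\frac{2s}N},\qquad
B_q=\frac{d}{d-2}\Bigl(\frac{d-2}{2}\,\frac{\Gamma(d/2)^2}{\Gamma(d)}\Bigr)^{\frac2d},\qquad
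K_{N,s}=A_{N,s}B_q|\Sp^{N-1}|^{\frac{2s}N}.
\end{gather*}
Here $H_{N,s}$ is the sharp Hardy constant \cite{H,Y}, $S_{N,s}$ is the sharp Sobolev constant \cite{L}, and $B_q$ is the constant of Bliss \cite{Bl}. For $s=1,2$ the value of $K_{N,s}$ agrees with Theorem \ref{t1}, and $A_{N,2}/4=1+N(N-4)/8$. The Hardy difference of order $s$ is
\[
I_s[u]=\int_{\R^N}|(-\Delta)^{s/2}u|^2dx-H_{N,s}\int_\Omega\frac{u^2}{|x|^{2s}}dx.
\]

\begin{theorem}\label{t2}
{\bf (Sharp Higher Order inequality I)} Let $s=m\ge2$ be an integer, $N>2m$ and $\ell\ge0$. For all $u\in\CO$ we have
\begin{equation}\label{poly}
I_m[u]-\frac{A_{N,m}}4\int_\Omega V_\ell\frac{u^2}{|x|^{2m}}dx\ge K_{N,m}\Bigl(\int_\Omega|u|^qY_{\ell+1}^{1+q/2}dx\Bigr)^{2/q}.
\end{equation}
The constant $K_{N,m}$ is the best possible, and $K_{N,m}<S_{N,m}$.
\end{theorem}

Minimizing sequences may spread out towards the origin, which leads to $K_{N,s}$, or concentrate near $|x|=R$, which leads to $S_{N,s}$. The two values can be close: $K_{5,2}\approx99.8$ and $S_{5,2}\approx102.4$. The next inequality is sharp in both regimes at once.

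\begin{theorem}\label{t3}
{\bf (Sharp Higher Order inequality II)} Let $1\le s<N/2$ be real. For all $u\in\CO$ we have
\begin{equation}\label{two}
I_s[u]\ge\biggl(\int_\Omega|u|^q\Bigl(\frac1{S_{N,s}}+\frac1{K_{N,s}}\Bigl(\log\frac R{|x|}\Bigr)^{\alpha}\Bigr)^{-q/2}dx\biggr)^{2/q}.
\end{equation}
Neither $S_{N,s}$ nor $K_{N,s}$ can be increased, whatever positive number replaces the other.
\end{theorem}

\begin{coro}\label{c4}
Let $1\le s<N/2$.

{\rm(i)} The best constant in
\begin{equation}\label{one}
I_s[u]\ge c\Bigl(\int_\Omega|u|^qX_1^{1+q/2}dx\Bigr)^{2/q},\qquad u\in\CO,
\end{equation}
is $c=\min\{K_{N,s},\,(1+\log(D/R))^\alpha S_{N,s}\}$.

{\rm(ii)} There is $\Lambda=\Lambda(N,s)$ such that (\ref{one}) holds with $c=S_{N,s}$ after $\Lambda\int_\Omega|x|^{-2s}X_1^2u^2dx$ is added to the left hand side. If $K_{N,s}<S_{N,s}$, the power $2$ of $X_1$ cannot be increased.
\end{coro}

For $s=1$, part (i) is contained in \cite{AFT}. For $s=2$, part (ii) raises the power of $X_1$ in (\ref{bt}) to its optimal value, although we do not compute the best coefficient. Finally, the range of $s$ in Theorem \ref{t3} is exact.

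\begin{theorem}\label{t5}
{\bf (Orders below one)} Let $N\ge2$ and $0<s<1$.

{\rm(i)} In the ball $\{|x|<R\}$ inequality (\ref{two}) is false, even if $1/S_{N,s}$ is replaced by an arbitrary $\lambda>0$.

{\rm(ii)} There is $D_0=D_0(N,s)$ such that the best constant in (\ref{one}) is $K_{N,s}$ whenever $D\ge D_0R$.
\end{theorem}

We do not determine the best constant in (\ref{one}) when $s<1$ and $D<D_0R$, nor the best constants in the inequalities of \cite{BT} for $N=3,4$.

Decomposition into spherical harmonics is the basis of \cite{TZ}, where the radial and nonradial parts are recombined at the cost of a constant factor. We avoid this loss in two ways. We recombine by adding weights (Lemma \ref{add}), and we assign a suitable fraction of every nonradial component to the radial part. For (\ref{main2}) we use instead a Kato type inequality for $|\nabla u|$, followed by the first order argument of \cite{AFT}.

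Part I concerns the biharmonic operator. Section 2 collects identities and known inequalities, Section 3 proves (\ref{main1}) and (\ref{main2}), and Section 4 shows that the constants are the best. Statements that will be needed again are given there for general order. In Part II, Section 5 proves Theorem \ref{t2}, and Section 6 proves the remaining results.

\medskip
\emph{Notation}: We write $H,A,S,K$ for $H_{N,s},A_{N,s},S_{N,s},K_{N,s}$, and $\omega=|\Sp^{N-1}|$. The normalized measure on $\Sp^{N-1}$ is $d\sigma$, and $|\cdot|_p$ is the norm of $L^p(d\sigma)$. The norm of $L^p(\R\times\Sp^{N-1},\omega\,dt\,d\sigma)$ is $\|\cdot\|_p$; it is also applied to functions of $t$ alone. Functions are real valued and are extended by zero.

\bigskip
\begin{center}{\bf PART I. THE BIHARMONIC OPERATOR}\end{center}

\section{Preliminaries}

\subsection{Identities}

Since $s<N/2$, every $u\in\CO$ is a limit in $H^s$ of functions in $C_0^\infty(\Omega\setminus\{0\})$. All terms in our inequalities are continuous in $H^s$, so in proving them we assume $u\in C_0^\infty(\Omega\setminus\{0\})$. We use the Emden-Fowler variables (see \cite{CM} for their use in Rellich inequalities)
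\[
u(x)=|x|^{-a}w(t,\sigma),\qquad t=\log\frac D{|x|},\qquad\sigma=\frac x{|x|}.
\]
Then $w$ is smooth with compact support in $\{t>0\}$, and
\[
\frac{u^2}{|x|^{2s}}\,dx=w^2\,\omega\,dt\,d\sigma,\qquad|u|^qdx=|w|^q\,\omega\,dt\,d\sigma.
\]
Write $w=\sum_{k\ge0}w^{(k)}$, where $w^{(k)}(t,\cdot)$ is a spherical harmonic of degree $k$, with eigenvalue $c_k=k(k+N-2)$. Let $\widehat{\ }$ denote the unitary Fourier transform in $t$. The Mellin diagonalization of $(-\Delta)^s$ (see \cite{Y}) reads
\begin{equation}\label{mellin}
\int_{\R^N}|(-\Delta)^{s/2}u|^2dx=\cP[w]:=\omega\sum_k\int_\R P_k(\xi)\bigl|\widehat{w^{(k)}}(\xi)\bigr|_2^2\,d\xi,\qquad
P_k(\xi)=4^s\Bigl|\frac{\Gamma(\frac{a+k+i\xi}2+s)}{\Gamma(\frac{a+k+i\xi}2)}\Bigr|^2.
\end{equation}
The product formula for $\Gamma$ gives
\begin{equation}\label{prod}
P_k(\xi)=P_k(0)\prod_{j=0}^\infty\frac{1+\xi^2/(a+k+2j)^2}{1+\xi^2/(a+k+2s+2j)^2}=:P_k(0)+A_k\xi^2+O(\xi^4).
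\end{equation}
Thus $P_0(0)=H$, $A_0=A$ and $I_s[u]=\cP[w]-H\|w\|_2^2$. We put $\rho_k=P_k(0)/H$. For an integer $s=m$,
\begin{equation}\label{pm}
P_k(\xi)=\prod_{j=0}^{m-1}\bigl(\xi^2+(a+k+2j)^2\bigr)\ge\rho_kH+A_k\xi^2.
\end{equation}

The following substitution is that of \cite{FT}.

\begin{lemma}\label{gs}
Fix $\ell\ge0$ and set $T=X_{\ell+1}^{-1}-1$. Then $t\mapsto T$ maps $(0,\infty)$ onto itself, and $dT=Y_\ell\,dt$. If $F$ is Lipschitz with compact support in $(0,\infty)$ and $F=Y_\ell^{-1/2}G(T)$, then
\begin{equation}\label{gsid}
\int_0^\infty\Bigl(F'^2-\frac14V_\ell F^2\Bigr)dt=\int_0^\infty G'^2dT,\qquad|F|^qY_\ell^{1+q/2}dt=|G|^qdT.
\end{equation}
\end{lemma}
\pf We have $X_1=1/(1+t)$ and, by induction, $dX_i/dt=-X_iY_i$. Hence $T'=Y_\ell$ and $Y_i'=-Y_i\sum_{j\le i}Y_j$. For $\phi=Y_\ell^{-1/2}$ this gives $\phi'/\phi=\frac12\sum_{i\le\ell}Y_i$ and $\phi''=-\frac14V_\ell\phi$. After an integration by parts, the first integral in (\ref{gsid}) equals $\int\phi^2((F/\phi)')^2dt=\int G'^2dT$. The second identity is immediate.\eop

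\subsection{Inequalities}

We use three known sharp inequalities. The first is the Sobolev inequality \cite{L}:
\begin{equation}\label{sob}
\cP[w]\ge S\|w\|_q^2,\qquad w\in C_0^\infty(\R\times\Sp^{N-1}).
\end{equation}

The second is the inequality of Bliss \cite{Bl}: if $G(0)=0$ and $G'\in L^2(0,\infty)$, then
\begin{equation}\label{bliss}
\int_0^\infty G'^2dt\ge B_q\Bigl(\int_0^\infty|G|^qt^{-1-q/2}dt\Bigr)^{2/q}.
\end{equation}
Equality holds for $G=t(1+t^\gamma)^{-1/\gamma}$ with $\gamma=q/2-1$. By density, $B_q$ is also the best constant on $C_0^\infty(0,\infty)$. Together with Lemma \ref{gs} this gives
\begin{equation}\label{bliss2}
A\|F'\|_2^2-\frac A4\|V_\ell^{1/2}F\|_2^2\ge K\bigl\|F\,(Y_\ell/T)^{\alpha/2}\bigr\|_q^2.
\end{equation}

The third is Beckner's spherical form \cite{B1} of the inequality of \cite{L}. With $q'=q/(q-1)$, it states that
\[
|\varphi|_q^2\le\sum_k\Bigl(\prod_{i=0}^{k-1}\frac{(N-1)/q'+i}{(N-1)/q+i}\Bigr)|\varphi^{(k)}|_2^2,\qquad\varphi\in C^\infty(\Sp^{N-1}).
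\]
The factors do not decrease when $N-1$ is replaced by $N$. Since $N/q=a$ and $N/q'=a+2s$, we get
\begin{equation}\label{beck}
|\varphi|_q^2\le\sum_kg_k|\varphi^{(k)}|_2^2,\qquad g_k:=\frac{\Gamma(a+k+2s)\,\Gamma(a)}{\Gamma(a+k)\,\Gamma(a+2s)}\ge1.
\end{equation}

The next elementary lemma allows us to combine (\ref{sob}) and (\ref{bliss2}) without loss.

\begin{lemma}\label{add}
Let $w=w_1+w_2$, where $w_1,w_2$ are supported in $\{t>t_0\}$ and $|w_2(t,\cdot)|_q\le F(t)$. Let $\lambda>0$, and let $\Phi(t)>0$ for $t>t_0$. Then
\[
\|w\,(\lambda+\Phi)^{-1/2}\|_q^2\le\lambda^{-1}\|w_1\|_q^2+\|F\Phi^{-1/2}\|_q^2.
\]
\end{lemma}
\pf By the Cauchy-Schwarz inequality, $w^2/(\lambda+\Phi)\le w_1^2/\lambda+w_2^2/\Phi$ pointwise. Apply the triangle inequality in $L^{q/2}$.\eop

\section{Rellich-Sobolev Inequalities}

\begin{prop}\label{split}
Suppose that
\begin{equation}\label{hyp}
P_k(\xi)\ge\frac{1+\sqrt{g_k}}2\,(H+A\xi^2)\qquad\mbox{for all }k\ge0,\ \xi\in\R.
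\end{equation}
Then for every $\ell\ge0$,
\[
I_s[u]-\frac A4\|V_\ell^{1/2}w\|_2^2\ge\min\{S,K\}\,\|wY_{\ell+1}^{\alpha/2}\|_q^2.
\]
\end{prop}
\pf Define
\[
w_2=\sum_kg_k^{-1/2}w^{(k)},\qquad w_1=w-w_2,\qquad F(t)=|w(t,\cdot)|_2.
\]
The multiplier $g_k^{-1/2}$ is bounded and commutes with $\partial_t$ and $\Delta_\sigma$. So $w_1$ and $w_2$ are smooth with compact support in $\{t>0\}$. By (\ref{beck}), $|w_2(t,\cdot)|_q\le F(t)$. Also $F$ is Lipschitz and $|F'|\le|w_t|_2$.

For $z\ge1$ we have $1-(1-1/z)^2=(2z-1)/z^2\ge2/(1+z)$. Taking $z=\sqrt{g_k}$, we obtain from (\ref{hyp})
\[
P_k(\xi)-H\ge(1-g_k^{-1/2})^2P_k(\xi)+A\xi^2.
\]
Hence $I_s[u]\ge\cP[w_1]+A\|F'\|_2^2$. Since $\|V_\ell^{1/2}w\|_2=\|V_\ell^{1/2}F\|_2$, inequalities (\ref{sob}), (\ref{bliss2}) and Lemma \ref{add} give
\[
I_s[u]-\frac A4\|V_\ell^{1/2}w\|_2^2\ge S\|w_1\|_q^2+K\|F(Y_\ell/T)^{\alpha/2}\|_q^2
\ge\Bigl\|w\Bigl(\frac1S+\frac1K\Bigl(\frac T{Y_\ell}\Bigr)^\alpha\Bigr)^{-1/2}\Bigr\|_q^2.
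\]
Finally, $\alpha>1$ and $Y_\ell\le1$, so $1+(T/Y_\ell)^\alpha\le((1+T)/Y_\ell)^\alpha=Y_{\ell+1}^{-\alpha}$.\eop

For an integer $s=m$ we have
\begin{equation}\label{gm}
g_k=\prod_{i=0}^{2m-1}\Bigl(1+\frac k{a+i}\Bigr)\le\prod_{j=0}^{m-1}\Bigl(1+\frac k{a+2j}\Bigr)^2=\rho_k.
\end{equation}
In view of (\ref{pm}), condition (\ref{hyp}) then follows from
\begin{equation}\label{hyp2}
A_k/A_0\ge\tfrac12(1+\sqrt{g_k}).
\end{equation}
Both sides of (\ref{hyp2}) depend only on $a$, $m$ and $k$.

\begin{lemma}\label{m2}
Inequality (\ref{hyp2}) holds for $m=2$ and $a\ge1/2$.
\end{lemma}
\pf Put $y=a+1\ge3/2$, $c=k(2y+k)$ and $\theta=c/(y^2+1)$. Then $A_k=2(y+k)^2+2$, so $A_k/A_0=1+\theta$. Grouping the factors with $i=0,2$ and those with $i=1,3$ in (\ref{gm}), and using $2k\le c/y$, we find
\[
g_k=\Bigl(1+\frac c{y^2-1}\Bigr)\Bigl(1+\frac{c+2k}{y(y+2)}\Bigr)\le\Bigl(1+\frac c{y^2-1}\Bigr)\Bigl(1+\frac{c(y+1)}{y^2(y+2)}\Bigr)\le\Bigl(1+\frac{13}5\theta\Bigr)\Bigl(1+\frac75\theta\Bigr).
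\]
The last step uses $y\ge3/2$. Therefore $\sqrt{g_k}\le1+2\theta$.\eop

Next we compare $K$ and $S$. For $s=m$, the inequality $K<S$ is equivalent to
\begin{equation}\label{cmp}
\Sigma B_q<\Pi\beta^{2m/N},
\end{equation}
where
\[
\Sigma=\sum_{j=0}^{m-1}\frac1{(a+2j)^2},\qquad\Pi=\prod_{j=0}^{m-1}\Bigl(1+\frac1{a+2j}\Bigr),\qquad\beta=\frac{|\Sp^N|}{|\Sp^{N-1}|}=\int_0^\pi\sin^{N-1}\vartheta\,d\vartheta.
\]
The test function $\min\{t,1\}$ in (\ref{bliss}) shows that
\begin{equation}\label{Bq}
B_q\le(q/4)^{2/q}\le e^{1/(2e)}<1.21.
\end{equation}

\begin{lemma}\label{KS}
We have $K<S$ if $m\ge2$ and $N\ge2m+2$, and also if $m=2$ and $N=5$.
\end{lemma}
\pf In the first case $a\ge1$. Comparing the terms with $j\ge1$ to an integral by convexity, we get
\[
\Sigma\le\frac1{a^2}+\frac1{2(a+1)}\le\frac5{4\sqrt a}.
\]
Thus $\Sigma B_q<1.52/\sqrt a$. On the other hand, $\Pi^2\ge\prod_j(1+\frac2{a+2j})=(a+2m)/a$, and Wallis' inequality gives $\beta^2\ge2\pi/N=\pi/(a+m)$. So
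\[
(\Pi\beta^{2m/N})^2\ge\frac{a+2m}a\min\Bigl\{1,\frac\pi{a+m}\Bigr\}\ge\frac\pi a,
\]
and (\ref{cmp}) follows.

In the second case $\Sigma=4.16<4.2=\Pi$, $q=10$ and $\beta=3\pi/8$. By the Cauchy-Schwarz inequality,
\[
\frac{\Gamma(5/4)^2}{\Gamma(5/2)}=\int_0^1(x(1-x))^{1/4}dx\le\Bigl(\frac\pi8\Bigr)^{1/2}.
\]
Hence $B_{10}\le5(\pi/128)^{2/5}$. This is less than $\beta^{4/5}$ because $25\sqrt5<18\pi$.\eop

\pfof{Proof of (\ref{main1})}
Condition (\ref{hyp}) holds for $s=2$ by Lemma \ref{m2}. Apply Proposition \ref{split} and Lemma \ref{KS}.\eop

For (\ref{main2}) we keep $s=2$ and $a=(N-4)/2$, and write
\[
\mathbb I[u]=\int_\Omega(\Delta u)^2dx-\frac{N^2}4\int_\Omega\frac{|\nabla u|^2}{|x|^2}dx,\qquad f(t,\sigma)=|x|^{\frac{N-2}2}|\nabla u(x)|.
\]

\begin{lemma}\label{kato}
For $N\ge5$ we have $\mathbb I[u]\ge\|f_t\|_2^2+\frac15\|\nabla_\sigma f\|_2^2$.
\end{lemma}
\pf Put $z=w_t+aw$. Then $f^2=z^2+|\nabla_\sigma w|^2$, and $f$ is Lipschitz. We compare quadratic forms in $w$ through their symbols, in the sense of (\ref{mellin}), writing $c=c_k$.

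The symbol of $\|f\|_2^2=\int|x|^{-2}|\nabla u|^2dx$ is $\xi^2+a^2+c$. By (\ref{pm}),
\[
P_k=\xi^4+\bigl(a^2+(a+2)^2+2c\bigr)\xi^2+\bigl(a(a+2)+c\bigr)^2.
\]
Since $N^2/4=(a+2)^2$, the symbol of $\mathbb I$ is
\[
p_0=\xi^4+(a^2+2c)\xi^2+c(c+a^2-4).
\]
Kato's inequality for the pair $(z,\nabla_\sigma w)$ gives, almost everywhere,
\[
f_t^2\le z_t^2+|\nabla_\sigma w_t|^2,\qquad|\nabla_\sigma f|^2\le|\nabla_\sigma z|^2+|\nabla_\sigma^2w|^2,
\]
where $\nabla^2_\sigma$ is the covariant Hessian. Bochner's formula on $\Sp^{N-1}$ reads
\[
|\nabla_\sigma^2w|_2^2=|\Delta_\sigma w|_2^2-(N-2)|\nabla_\sigma w|_2^2.
\]
So the integrals of the two right hand sides have symbols
\[
p_1=\xi^2(\xi^2+a^2+c),\qquad p_2=c(\xi^2+a^2+c-N+2).
\]
Now
\[
p_0-p_1-\tfrac15p_2=\tfrac c5\bigl(4\xi^2+4c+4a^2+N-22\bigr).
\]
This vanishes for $k=0$. For $k\ge1$ it is nonnegative, because $c\ge4$, $4a^2\ge1$ and $N\ge5$.\eop

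\pfof{Proof of (\ref{main2})}
Write $f=Y_\ell^{-1/2}G(T,\sigma)$ and $p=2N/(N-2)$. We have $Y_\ell\le1$ and $\frac15\ge(N-2)^{-2}$. By Lemmas \ref{kato} and \ref{gs}, the left hand side of (\ref{main2}) is therefore at least
\[
E:=\omega\iint\Bigl(G_T^2+\frac{|\nabla_\sigma G|^2}{(N-2)^2(1+T)^2}\Bigr)dT\,d\sigma.
\]
Following \cite{AFT}, define $v$ on the unit ball by $v(r\sigma)=G(r^{2-N}-1,\sigma)$. This function is Lipschitz with compact support, and a change of variables gives
\[
\int|\nabla v|^2dx=(N-2)E,\qquad\int|v|^pdx=\frac\omega{N-2}\iint\frac{|G|^p\,dT\,d\sigma}{(1+T)^{1+p/2}}=\frac1{N-2}\int_\Omega|\nabla u|^pY_{\ell+1}^{1+p/2}dx.
\]
The Sobolev inequality for $v$ now yields (\ref{main2}), since $1+2/p=2(N-1)/N$.\eop

\section{Best Constants}

Fix $0\not\equiv G\in C_0^\infty(0,\infty)$. For large $L$ we use the radial test functions
\[
w_L(t)=Y_\ell^{-1/2}G(T/L).
\]
Their supports shrink to the origin in the variable $x$, so they lie in $\Omega$. By Lemma \ref{gs}, for every $q>2$,
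\begin{align}
\int\Bigl(w_L'^2-\frac14V_\ell w_L^2\Bigr)dt&=\frac1L\int G'^2dt,\label{test1}\\
\Bigl(\int|w_L|^qY_{\ell+1}^{1+q/2}dt\Bigr)^{2/q}&=\frac{1+o(1)}L\Bigl(\int|G|^qt^{-1-q/2}dt\Bigr)^{2/q}.\label{test2}
\end{align}

\begin{lemma}\label{opt}
For any integer $m\ge2$ with $N>2m$, the constant $K$ in (\ref{poly}) cannot be increased.
\end{lemma}
\pf Take $u=|x|^{-a}w_L$. By (\ref{pm}), $P_0-H-A\xi^2$ is a linear combination of $\xi^4,\dots,\xi^{2m}$. We claim that $\int(\partial_t^jw_L)^2dt=o(1/L)$ for $j\ge2$.

For $\ell=0$ this follows by scaling. Let $\ell\ge1$. The rule $X_i'=-X_iY_i$ gives, for $j\ge1$,
\[
|\partial_t^jY_\ell^{-1/2}|\le CY_\ell^{-1/2}X_1^j,\qquad|\partial_t^jT|\le CX_1^j.
\]
Also $Y_\ell^{-1}\le CX_1^{-2}$. Hence $(\partial_t^jw_L)^2\le C(1+t)^{-2}$ for $j\ge2$, uniformly in $L\ge1$. Since $T\le\log(1+t)$, we have $1+t\ge e^{cL}$ on the support of $w_L$, for some $c>0$. The claim follows.

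By (\ref{test1}) and (\ref{test2}), the Rayleigh quotient of (\ref{poly}) tends to
\[
A\,\omega^{2m/N}\int G'^2dt\Big/\Bigl(\int|G|^qt^{-1-q/2}dt\Bigr)^{2/q}.
\]
The infimum of this expression over $G$ is $K$.\eop

\pfof{Completion of the proof of Theorem \ref{t1}}
Lemma \ref{opt} with $m=2$ settles (i). For (ii), let $u$ be the radial function vanishing for large $r=|x|$ with $u'(r)=r^{-(N-2)/2}w_L$. It is constant near the origin, so $u\in\CO$ for large $L$. For radial functions,
\[
\int(\Delta u)^2dx=\int\Bigl(u''^2+\frac{N-1}{r^2}u'^2\Bigr)dx.
\]
Hence
\[
\mathbb I[u]=\int\Bigl(u''^2-\frac{(N-2)^2}{4r^2}u'^2\Bigr)dx=\omega\int w_L'^2dt.
\]
Apply (\ref{test1}) and (\ref{test2}) with exponent $p=2N/(N-2)$, and take the infimum over $G$. The best constant in (\ref{main2}) is then at most $B_p\,\omega^{2/N}=K_{N,1}$.\eop

\bigskip
\begin{center}{\bf PART II. THE POLYHARMONIC AND FRACTIONAL OPERATORS}\end{center}

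\section{The Inequality (\ref{poly})}

\begin{lemma}\label{allm}
Inequality (\ref{hyp2}) holds for all integers $m\ge2$ and all $a\ge1/2$.
\end{lemma}
\pf We fix $a$ and $k$ and use induction on $m$, starting from Lemma \ref{m2}. We have
\[
\frac{A_k}{A_0}=\rho_k\,\frac{\sum_{j<m}(a+k+2j)^{-2}}{\sum_{j<m}(a+2j)^{-2}}.
\]
The quotient of sums is nondecreasing in $m$, because $(a+2j)/(a+k+2j)$ is nondecreasing in $j$. Put $\kappa=1+k/(a+2m)$. When $m$ increases by one, (\ref{gm}) shows that $\rho_k$ is multiplied by $\kappa^2$ and $\sqrt{g_k}$ by at most $\kappa$. So (\ref{hyp2}) is preserved.\eop

\pfof{Proof of Theorem \ref{t2}}
By Lemma \ref{allm}, Proposition \ref{split} and Lemma \ref{opt}, it is enough to show that $K<S$. By Lemma \ref{KS}, only the case $m\ge3$, $N=2m+1$ remains. Then $a=1/2$, $q=4m+2$ and
\[
\beta=\pi\prod_{j=0}^{m-1}\frac{2j+1}{2j+2}\le\frac{5\pi}{16}<1.
\]
Hence
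\[
\Pi\beta^{2m/N}>\Pi\beta=\pi\prod_{j=0}^{m-1}\Bigl(1+\frac1{(4j+1)(2j+2)}\Bigr).
\]
The right hand side exceeds $5.039$ for $m=3$ and $5.088$ for $m\ge4$.

For $m=3$, (\ref{Bq}) gives $\Sigma B_q<4.21\cdot1.196<5.036$. For $m\ge4$, convexity gives $\Sigma<4+\frac4{25}+\frac4{81}+\frac1{11}<4.301$. Moreover $B_q\le(9/2)^{1/9}<1.182$, since $(q/4)^{2/q}$ decreases for $q\ge4e$. So $\Sigma B_q<5.084$. Thus (\ref{cmp}) holds in both cases.\eop

\section{The Inequality (\ref{two})}

We shall use twice the following consequence of $\log b\ge1-1/b$: for $0<y\le z\le z'$,
\begin{equation}\label{log}
\log\frac{1+\xi^2/z^2}{1+\xi^2/z'^2}\ge\frac{\xi^2\,(z^{-2}-z'^{-2})}{1+\xi^2/y^2}.
\end{equation}

\subsection{The case $s\ge1$}

\begin{lemma}\label{symb}
For $s\ge1$ and $k\ge0$ we have $\rho_k\ge g_k$ and $P_k(\xi)\ge\rho_kH+A\xi^2$.
\end{lemma}
\pf Put $y=a+k$ and $\chi(y)=\Gamma(y/2+s)/\Gamma(y/2)$, so that $P_k(0)=4^s\chi(y)^2$. By the duplication formula,
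\[
g_k=\frac{\chi(y)\chi(y+1)}{\chi(a)\chi(a+1)}.
\]
The function $\chi$ is log-concave, since $(\log\Gamma)''$ is decreasing. Hence $\chi(y+1)/\chi(y)\le\chi(a+1)/\chi(a)$, which means $g_k\le\rho_k$.

By (\ref{prod}), $A_k=P_k(0)\,\Sigma(y)$, where
\[
\Sigma(y)=\sum_{j\ge0}\bigl((y+2j)^{-2}-(y+2s+2j)^{-2}\bigr)=\int_0^\infty xe^{-yx}\,\frac{1-e^{-2sx}}{1-e^{-2x}}\,dx.
\]
We regroup (\ref{prod}) as
\[
\frac{P_k(\xi)}{P_k(0)}=\Bigl(1+\frac{\xi^2}{y^2}\Bigr)e^{J},\qquad J=\sum_{j\ge0}\log\frac{1+\xi^2/(y+2+2j)^2}{1+\xi^2/(y+2s+2j)^2}.
\]
Since $s\ge1$, (\ref{log}) gives $J\ge\xi^2(\Sigma(y)-y^{-2})/(1+\xi^2/y^2)$. With $e^J\ge1+J$ we obtain $P_k(\xi)\ge P_k(0)+A_k\xi^2$.

It remains to show that $A_k\ge A_0$. For $s\ge1$ the quotient $(1-e^{-2sx})/(1-e^{-2x})$ is nonincreasing in $x$, by the convexity of $z\mapsto z^s$. The substitution $x=v/y$ then shows that $y^2\Sigma(y)$ is nondecreasing in $y$. So is $2\chi(y)/y=\Gamma(y/2+s)/\Gamma(y/2+1)$. Hence $A_k=4^s(\chi(y)/y)^2\,y^2\Sigma(y)$ is nondecreasing in $k$.\eop

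\begin{prop}\label{split2}
Let $s\ge1$ and define
\[
w_2=\sum_k\rho_k^{-1}w^{(k)},\qquad w_1=w-w_2,\qquad F(t)^2=\sum_kg_k\rho_k^{-2}|w^{(k)}(t,\cdot)|_2^2.
\]
Then $|w_2(t,\cdot)|_q\le F(t)\le|w(t,\cdot)|_2$ and $I_s[u]\ge\cP[w_1]+A\|F'\|_2^2$.
\end{prop}
\pf The bounds for $F$ follow from (\ref{beck}) and $\rho_k\ge g_k\ge1$. As in Proposition \ref{split}, $F$ is Lipschitz, and $F'^2\le\sum_kg_k\rho_k^{-2}|\partial_tw^{(k)}|_2^2$. By Lemma \ref{symb},
\[
P_k-H-\Bigl(1-\frac1{\rho_k}\Bigr)^2P_k=\frac{2\rho_k-1}{\rho_k^2}(P_k-\rho_kH)+\frac{\rho_k-1}{\rho_k}H\ge\frac{g_k}{\rho_k^2}A\xi^2.
\]
The energy inequality follows from (\ref{mellin}).\eop

\begin{lemma}\label{nec}
Let $0<s<N/2$. Suppose that $I_s[u]\ge(\int_\Omega|u|^qW^{q/2}dx)^{2/q}$ for all $u\in C_0^\infty(\Omega\setminus\{0\})$, where $W>0$ is continuous in $\Omega\setminus\{0\}$. Then $W\le S$. If moreover $t^\alpha W\to\kappa$ as $x\to0$, then $\kappa\le K$.
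\end{lemma}
\pf Take $u=\varepsilon^{-a}U((x-x_0)/\varepsilon)$ with $x_0\in\Omega\setminus\{0\}$ and $U\in C_0^\infty(\R^N)$. The Hardy term is $O(\varepsilon^{2s})$. Letting $\varepsilon\to0$ and optimizing over $U$, we get $W(x_0)\le S$.

Next take $w=G(t/L)$ with $G\in C_0^\infty(0,\infty)$. By (\ref{prod}), the polynomial growth of $P_0$ and dominated convergence,
\[
L\,I_s[u]=\omega\int L^2\bigl(P_0(\xi/L)-H\bigr)|\widehat G(\xi)|^2d\xi\longrightarrow\omega A\int G'^2dt.
\]
On the other hand, $L\|wW^{1/2}\|_q^2\to\kappa\|Gt^{-\alpha/2}\|_q^2$. Optimizing over $G$ gives $\kappa\le K$.\eop

\pfof{Proof of Theorem \ref{t3}}
Take $D=R$. Proposition \ref{split2}, (\ref{sob}), (\ref{bliss2}) with $\ell=0$, and Lemma \ref{add} give
\[
I_s[u]\ge S\|w_1\|_q^2+K\|Ft^{-\alpha/2}\|_q^2\ge\bigl\|w\,(S^{-1}+K^{-1}t^\alpha)^{-1/2}\bigr\|_q^2.
\]
This is (\ref{two}). The optimality of $S$ follows from Lemma \ref{nec} by letting $|x|\to R$, and that of $K$ from the second assertion of the same lemma.\eop

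\pfof{Proof of Corollary \ref{c4}}
(i) Put $\tau=\log(R/|x|)$, $\delta=1+\log(D/R)$ and $c=\min\{K,\delta^\alpha S\}$. Then
\[
S^{-1}+K^{-1}\tau^\alpha\le c^{-1}(\delta^\alpha+\tau^\alpha)\le c^{-1}(\delta+\tau)^\alpha=c^{-1}X_1^{-\alpha}.
\]
So (\ref{two}) implies (\ref{one}). By Lemma \ref{nec}, $c$ cannot be increased.

(ii) Let $F$ be as in Proposition \ref{split2}, and put $\Phi=t(1+t)^{2/q}/S$. Using $F^2\le t\int F'^2dt$ and Hardy's inequality $\int F^2t^{-2}dt\le4\int F'^2dt$, we find
\[
\int\frac{F^q\,dt}{t^{q/2}(1+t)}\le2\Bigl(\int F'^2dt\Bigr)^{\frac{q-1}2}\Bigl(\int X_1^2F^2dt\Bigr)^{\frac12}.
\]
By Young's inequality there is $\Lambda=\Lambda(N,s)$ such that
\[
\|F\Phi^{-1/2}\|_q^2\le A\|F'\|_2^2+\Lambda\|X_1F\|_2^2\le A\|F'\|_2^2+\Lambda\|X_1w\|_2^2.
\]
Since $S^{-1}+\Phi\le S^{-1}(1+t)^\alpha$, the inequality follows from Proposition \ref{split2}, (\ref{sob}) and Lemma \ref{add}.

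If $X_1^2$ is replaced by a higher power, the added term is $o(1/L)$ for $w=G(t/L)$. The proof of Lemma \ref{nec} then forces $S\le K$.\eop

\subsection{The case $0<s<1$}

\begin{lemma}\label{small}
For $0<s<1$ we have $\displaystyle\frac{A\xi^2}{1+\xi^2/a^2}\le P_0(\xi)-H\le A\xi^2$.
\end{lemma}
\pf The lower bound follows from $P_0-H\ge H\log(P_0/H)$, (\ref{prod}) and (\ref{log}).

For the upper bound, regard a partial product in (\ref{prod}) as a rational function of $x=\xi^2$. Its zeros and poles interlace, because $a+2j<a+2s+2j<a+2j+2$. It therefore has the form $b-\sum_jr_j/(x+p_j)$ with $r_j,p_j>0$, and is concave for $x\ge0$. So $P_0$ is concave in $\xi^2$ and lies below its tangent at $0$.\eop

\pfof{Proof of Theorem \ref{t5}}
Throughout the proof $t=\log(R/|x|)$.

(i) Suppose that the inequality holds for some $\lambda>0$, and put $M(\xi)=(P_0(\xi)-H)/\xi^2$. By Lemma \ref{small}, $0\le M\le A$. Moreover $M\to0$ at infinity, since $P_0\sim|\xi|^{2s}$. For $w\in C_0^\infty(0,\infty)$ the inequality reads
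\begin{equation}\label{false}
\omega\int M\,|\widehat{w'}|^2d\xi\ge\|w\,(\lambda+K^{-1}t^\alpha)^{-1/2}\|_q^2.
\end{equation}
By density and Fatou's lemma, it extends to all $w$ with $w(0)=0$ and $w'\in L^2(0,\infty)$.

Take $w=\sqrt L\,G(t/L)$, where $G$ is the extremal of (\ref{bliss}), and put $E=\omega A\int G'^2dt$. The function $G'$ decreases from $1$ to $0$ on $(0,\infty)$ and vanishes for $t<0$. An integration by parts and the Riemann-Lebesgue lemma give $L|\widehat{w'}(\xi)|^2\to1/(2\pi\xi^2)$ as $L\to\infty$, for every $\xi\ne0$. We apply Fatou's lemma to $L(A-M)|\widehat{w'}|^2$. It shows that the left hand side of (\ref{false}) is at most $E-c/L$, for some $c>0$ and all large $L$.

Now fix $1<\nu<\min\{\alpha,q/2\}$. The right hand side of (\ref{false}) equals
\[
K\Bigl(\omega\int G^qt^{-1-q/2}\bigl(1+\lambda K(Lt)^{-\alpha}\bigr)^{-q/2}dt\Bigr)^{2/q}.
\]
The last factor in the integrand is at least $1-C(Lt)^{-\nu}$, and $\int G^qt^{-1-q/2-\nu}dt<\infty$. So the right hand side is at least $E-O(L^{-\nu})$. This is a contradiction for large $L$.

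(ii) Put $h=2/a$. The elementary bound $\sin^2z\le z^2/(1+z^2/3)$ and Lemma \ref{small} give
\[
P_0-H-A\frac{\sin^2(h\xi)}{h^2}\ge A\xi^2\Bigl(\frac1{1+\xi^2/a^2}-\frac1{1+4\xi^2/(3a^2)}\Bigr).
\]
Thus the left hand side is positive for $\xi\ne0$ and is at least $c\xi^4$ near $0$. It is also asymptotic to $P_0$ at infinity. For $k\ge1$ we have $P_k(\xi)\ge P_1(0)>H$. Hence there is $\eta=\eta(N,s)>0$ such that
\[
P_0-H\ge A\frac{\sin^2(h\xi)}{h^2}+\eta\Bigl(1-\frac{\sin h\xi}{h\xi}\Bigr)^2P_0,\qquad P_k-H\ge\eta P_k\quad(k\ge1).
\]
Let $w_2(t)=\frac1{2h}\int_{-h}^hw^{(0)}(t+\tau)\,d\tau$ and $w_1=w-w_2$. Both are supported in $\{t>-h\}$, and the last display gives $I_s[u]\ge\eta\cP[w_1]+A\|w_2'\|_2^2$. By (\ref{sob}), (\ref{bliss}) on $(-h,\infty)$, and Lemma \ref{add},
\[
I_s[u]\ge\bigl\|w\,\bigl((\eta S)^{-1}+K^{-1}(t+h)^\alpha\bigr)^{-1/2}\bigr\|_q^2\ge K\|w\,(t+\delta)^{-\alpha/2}\|_q^2,
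\]
where $\delta=h+(K/(\eta S))^{1/\alpha}$. If $D\ge e^\delta R$, then $X_1^{-1}\ge t+\delta$, so (\ref{one}) holds with $c=K$. This constant is the best by Lemma \ref{nec}.\eop

\end{document}
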